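# A short proof that replication test scores are near-optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sekar, Vojnovic and Yun proved that the $k$ items with the highest replication test scores achieve at least $(1-1/e)/(5-1/e)\approx 1/7.33$ of the optimal expected value. Their theorem covers every symmetric monotone submodular value function with extended diminishing returns. We give a self-contained one-page proof, which also improves the fraction to $1/6.01$. The proof rests on one inequality and one recursion. The same inequality gives a short proof of their logarithmic guarantee for welfare maximization, and shows that a small change to their algorithm removes the logarithm.

## 1. Setting and results

### The model

Let $g:\mathbb R_+^n\to\mathbb R_+$ be measurable, symmetric, nondecreasing in each coordinate, and submodular:
$$g(x\vee y)+g(x\wedge y)\le g(x)+g(y).$$
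Here $\vee$ and $\wedge$ are the coordinatewise maximum and minimum. Vectors with fewer than $n$ coordinates are padded with zeros. For $y\in\mathbb R_+^{n-1}$ and $t\ge0$, put
$$\Delta(t\mid y)=g(y,t)-g(y)\ge0 .$$
We assume the *extended diminishing returns* property of [1, Definition 1]:

> **(EDR)** For every value $v$ taken by $g$, there is $z\in\mathbb R_+^{n-1}$ with $g(z)=v$ such that $\Delta(t\mid z)\le\Delta(t\mid y)$ for all $t\ge 0$ and all $y\in\mathbb R_+^{n-1}$ with $g(y)\le v$.

Examples include the maximum, the sum of the $r$ largest coordinates, the $\ell_p$ norms, and increasing concave functions of the sum [1].

There are $n$ items, with independent nonnegative performances $X_1,\dots,X_n$. A *team* is a list of at most $n$ items, with repetitions allowed. Each member draws its performance independently, and $u(T)$ is the expected value of $g$ on the performance vector of the team $T$. By symmetry, the order of the list is irrelevant.

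Given $1\le k\le n$, the problem is to maximize $u$ over sets of $k$ distinct items. Write $i^r$ for the team of $r$ copies of item $i$. The *replication score* of $i$ is
$$a_i=u(i^k).$$
Throughout, $\gamma=1-1/e$.

### Previous results

Kleinberg and Raghu [2] introduced test scores. They obtained an approximation factor of about $30$ when $g$ is the sum of the $r$ largest coordinates.

The main theorem of Sekar, Vojnovic and Yun [1, Theorem 1] says that, under (EDR), choosing the $k$ highest replication scores loses a factor of at most
$$\frac{5-1/e}{1-1/e}=1+\frac4\gamma\approx7.33 .$$
For the problem of assigning items to several groups of size at most $k$, they obtain the factor $24(\log k+1)$ [1, Theorem 2].

Lee, Vojnovic and Yun [3] extended replication scores to knapsack constraints, for continuous $g$. Vojnović and Wang [4] obtained constant factors for selection and for welfare under different hypotheses, such as weak homogeneity, using discretized distributions in place of scores. To my knowledge, the bounds and proofs of [1] are the best and simplest previously available for replication scores under (EDR).

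### What is new

**Theorem 1.** *Let $S$ be a set of $k$ items with the highest replication scores, with ties broken arbitrarily. Then every set $O$ of $k$ items satisfies*
$$u(O)\le\Big(1+\frac2{\gamma^2}\Big)u(S)\le 6.01\,u(S).$$

Since $\gamma>1/2$, we have $2/\gamma^2<4/\gamma$. So Theorem 1 contains the main theorem of [1], under the same hypotheses.

The main contribution is the proof, which is all in Section 2 and uses no outside result. Section 3 compares it with the earlier proof and credits its ingredients.

Section 4 is not needed for Theorem 1. It reproves the welfare theorem of [1], for the same algorithm, with factor at most $6(\ln k+1)$. It also gives a variant that uses the same scores and has factor $12$.

## 2. Proof of Theorem 1

Submodularity and $g\ge0$ give $g(x\vee y)\le g(x)+g(y)$, so $u$ is subadditive. In particular, $a_i=\infty$ exactly when $u(\{i\})=\infty$. If there is such an item, then $S$ contains one and $u(S)=\infty$. We may therefore assume that every team has finite value.

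Let $\mu_i(y)=\mathbb E\,\Delta(X_i\mid y)\ge0$ be the expected gain from adding item $i$ to a fixed vector $y\in\mathbb R_+^{n-1}$. If $Y$ is the performance vector of a team $R$ with fewer than $n$ members, then by independence
$$\mathbb E\,g(Y)=u(R),\qquad \mathbb E\,\mu_i(Y)=u(R+i)-u(R).\tag{1}$$

The following lemma is the only place where (EDR) is used. It lets each member of a team have its gain measured against a base vector of its own.

**Lemma 2.** *For every nonempty team $T=(i_1,\dots,i_r)$ and all $y_1,\dots,y_r\in\mathbb R_+^{n-1}$,*
$$u(T)\le\max_s g(y_s)+\sum_{s=1}^r\mu_{i_s}(y_s).$$

*Proof.* Take $z$ from (EDR) for the value $v=\max_s g(y_s)$, and pad it with $z_n=0$. For $x\in\mathbb R_+^r$, let $z^s$ be $z$ with its $s$-th coordinate replaced by $\max(z_s,x_s)$. Then
$$
g(x)-v\;\le\; g(z\vee x)-g(z)\;\le\;\sum_{s=1}^r\big(g(z^s)-g(z)\big)\;\le\;\sum_{s=1}^r\Delta(x_s\mid z)\;\le\;\sum_{s=1}^r\Delta(x_s\mid y_s).
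$$
The first step is monotonicity. The second is submodularity, applied for each $s$ to the vectors $z\vee z^1\vee\dots\vee z^{s-1}$ and $z^s$, whose meet is $z$. For the third, either $z^s=z$, or swapping coordinates $s$ and $n$ of $z^s$ gives a vector dominated by $(z_1,\dots,z_{n-1},x_s)$. The fourth is (EDR).

Now let $x$ be the performance vector of $T$ and take expectations. ∎

Define an auxiliary score, used only in the analysis:
$$b_i=\inf_{y\in\mathbb R_+^{n-1}}\big\{g(y)+k\,\mu_i(y)\big\}.$$
It has three properties.

**(A)** *$a_i\le b_i$ for every item $i$.*

Apply Lemma 2 to the team $i^k$, with all $y_s$ equal to an arbitrary $y$.

**(B)** *$u(T)\le2\max_{i\in T}b_i$ for every nonempty team $T$ with at most $k$ members.*

Let $\beta>\max_{i\in T}b_i$. Each member $i_s$ has a vector $y_s$ with $g(y_s)+k\mu_{i_s}(y_s)\le\beta$. Both terms are nonnegative, so $g(y_s)\le\beta$ and $\mu_{i_s}(y_s)\le\beta/k$. Lemma 2 gives $u(T)\le2\beta$.

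**(C)** *$u(T)\ge\gamma\min_{i\in T}b_i$ for every team $T$ with exactly $k$ members.*

Let $\beta=\min_{i\in T}b_i$, and let $U_s$ be the value of the first $s$ members of $T$. For every $y$ we have $\beta\le g(y)+k\mu_{i_s}(y)$. Substitute the performance vector of the first $s-1$ members and use (1). This gives $\beta\le U_{s-1}+k(U_s-U_{s-1})$, that is,
$$\beta-U_s\le(1-1/k)(\beta-U_{s-1}).$$
Since $U_0\ge0$, we get $\beta-U_k\le(1-1/k)^k\beta\le\beta/e$.

**Conclusion.** Assume $O\ne S$, and let $\tau=\min_{i\in S}a_i$. By (C) and (A), we have $u(S)\ge\gamma\tau$. For $i\notin S$, applying (C) to the team $i^k$ gives $\gamma b_i\le a_i\le\tau$. By monotonicity, subadditivity and (B),
$$u(O)\;\le\; u(S)+u(O\setminus S)\;\le\; u(S)+\frac{2\tau}{\gamma}\;\le\;\Big(1+\frac2{\gamma^2}\Big)u(S).\qquad∎$$

## 3. Comparison with the earlier proof

The core of [1] is its Lemma 4, which states that $\gamma\min_{i\in T}a_i\le u(T)\le4\max_{i\in T}a_i$ when $|T|=k$. The lower bound is proved by a greedy recursion. The upper bound is a separate and longer argument with five steps:

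1. Assume that $g$ is continuous in each coordinate, and find a vector whose value is $2\max_{i\in T}a_i$. The case where $g$ never gets that large is handled separately.
2. Turn the (EDR) vector at that level into $n-1$ fictitious items, and add $T$ to them.
3. Condition on the event that $k-1$ replicas of an item stay below that level.
4. Bound the probability of this event by Markov's inequality.
5. Bound the gain from the $k$-th replica by $a_i/k$.

Here Lemma 2 replaces step 2, and the other four steps disappear. The level $\max_s g(y_s)$ is automatically a value of $g$, so there is no level to construct. Good base vectors exist because $b_i\le a_i/\gamma$, and this inequality is just the lower bound (C) applied to a team of replicas. One recursion therefore serves both directions. In particular, (A)–(C) give Lemma 4 of [1] with $2/\gamma<3.17$ in place of $4$.

The new proof also avoids two technical assumptions made in the earlier one. It does not need continuity, which fails for (EDR) functions such as $\max_i\lfloor x_i\rfloor$. And it never evaluates $g$ on more than $n$ arguments, whereas step 2 uses $n-1+k$.

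**Credit.** The idea of bounding a team's value by marginal gains over the (EDR) vector is from [1]. The recursion in (C) is that of Nemhauser, Wolsey and Fisher [5], and is also used in [1]. The score $b_i$ is modelled on the extension
$$f^*(x)=\min_A\Big\{f(A)+\sum_j x_j\big(f(A+j)-f(A)\big)\Big\}$$
of Calinescu, Chekuri, Pál and Vondrák [6]. Property (C) parallels their result that the multilinear extension is at least $\gamma f^*$. The final step of splitting off $O\setminus S$ appears in [2] and [1].

## 4. Welfare maximization

There are now $m$ groups. Group $j$ has a size $k_j\ge1$, a value function $g_j$ as in Section 1, and its own performance distribution for each item. These define a team value $u_j$, which we take to be finite. Assume $\sum_jk_j\le n$.

The goal is to choose disjoint sets $S_j$ with $|S_j|=k_j$ that maximize $\sum_ju_j(S_j)$. As in [1], the algorithm sees only the scores $a_{ij}^r=u_j(i^r)$ for $1\le r\le k_j$. In the analysis we also write $a^0_{ij}=g_j(0)$.

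**The greedy scheme.** Start with $S_j=\emptyset$ and $\ell_j=0$ for all $j$. Call a pair $(i,j)$ *available* if $i$ is unassigned and $|S_j|<k_j$. While some pair is available, choose an available pair with the largest *bid*, add $i$ to $S_j$, and add the bid to $\ell_j$. We consider two rules for the bid of $(i,j)$:
$$
\text{Rule I: }\ \frac{a_{ij}^{|S_j|+1}}{|S_j|+1},
\qquad\qquad
\text{Rule II: }\ \max_{1\le r\le k_j}\frac{\max(a_{ij}^r-\ell_j,\,0)}{r}.
$$
Rule I is Algorithm 1 of [1]. Let $k=\max_jk_j$ and $H_k=\sum_{r=1}^k1/r\le\ln k+1$.

**Theorem 3.** *The optimal welfare is at most $6H_k$ times the welfare obtained with Rule I, and at most $12$ times the welfare obtained with Rule II.*

We first record three facts about a single group, omitting the index $j$.

**Lemma 4.** *In the following statements, $r$ ranges over $1,\dots,n$.*

(a) *$a_i^r-a_i^{r-1}\le a_i^r/r$, and $a_i^r/r$ is nonincreasing in $r$.*

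(b) *$u(R+i)\ge(1-1/r)\,u(R)+a_i^r/r$ for every team $R$ with fewer than $n$ members.*

(c) *Let $T$ be a nonempty set of items. Suppose each $i\in T$ has an index $r$ with $a_i^{r-1}\le v$ and $a_i^r/r\le q_i$. Then $u(T)\le2v+2\sum_{i\in T}q_i$.*

*Proof.* (a) By submodularity, $\Delta(t\mid y)$ is nonincreasing in each coordinate of $y$. By (1), the increments $a_i^r-a_i^{r-1}$ are therefore nonincreasing in $r$. Since $a_i^0\ge0$, this gives $a_i^r\ge r(a_i^r-a_i^{r-1})$. Both claims are rearrangements of this inequality.

(b) Lemma 2 gives $a_i^r\le g(y)+r\mu_i(y)$ for every $y$. Substitute the performance vector of $R$ and use (1).

(c) By taking limits, we may assume that $v$ and all $q_i$ are positive. Fix $i\in T$ and its index $r$, and let $Y$ be the performance vector of $i^{r-1}$. By (1) and (a),
$$\mathbb E\Big[\frac{g(Y)}v+\frac{\mu_i(Y)}{q_i}\Big]\le2 .$$
So some outcome $y_i$ of $Y$ has $g(y_i)\le2v$ and $\mu_i(y_i)\le2q_i$. Apply Lemma 2. ∎

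*Proof of Theorem 3.* We use the standard charging argument for greedy allocation (see [7]). Let $p_i$ be the bid with which item $i$ is assigned, and let $p_i=0$ if it is never assigned. Let $L_j$ be the final value of $\ell_j$, and put $L=\sum_jL_j=\sum_ip_i$.

**Step 1: the welfare obtained is at least $L/H_k$ under Rule I, and at least $L$ under Rule II.**

Under Rule I, let $U_r$ be the value of the first $r$ items of group $j$. By Lemma 4(b), the $r$-th winning bid of this group is at most $U_r-U_{r-1}+U_{r-1}/r$. Summing over $r$ gives
$$L_j\le U_{k_j}+\sum_{r=2}^{k_j}\frac{U_{r-1}}r\le H_k\,u_j(S_j).$$

Under Rule II, the inequality $u_j(S_j)\ge\ell_j$ holds throughout. It holds initially, and a zero bid preserves it by monotonicity. For a positive bid attained at $r$, Lemma 4(b) gives
$$u_j(S_j+i)\ge(1-1/r)\ell_j+a_{ij}^r/r=\ell_j+(a_{ij}^r-\ell_j)/r,$$
which is the new value of $\ell_j$.

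**Step 2: the optimum is at most $6cL$, where $c=1$ under Rule I and $c=2$ under Rule II.**

The bid of a pair never increases. Under Rule I this is Lemma 4(a), and under Rule II it holds because $\ell_j$ never decreases. So the winning bids are nonincreasing, and the $r$-th winning bid of group $j$ is at most $L_j/r$. The first winning bid of group $j$ is at least $g_j(0)$, so $a_{ij}^0\le L_j$.

Fix a pair $(i,j)$, and consider the last step at which it is available. In that step, either $i$ is assigned or group $j$ is filled. Hence the bid of $(i,j)$ in that step is at most
$$q_{ij}:=p_i+L_j/k_j .$$
We claim that some $r\in\{1,\dots,k_j\}$ satisfies
$$a_{ij}^{r-1}\le cL_j\qquad\text{and}\qquad a_{ij}^r/r\le c\,q_{ij}.\tag{2}$$

*Rule I.* Take $r=|S_j|+1$ at the start of that step. The second inequality is then the bound on the bid. The first was shown above if $r=1$. If $r\ge2$, then $(i,j)$ was available when group $j$ received its $(r-1)$-th item, so $a_{ij}^{r-1}/(r-1)\le L_j/(r-1)$.

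*Rule II.* The bound on the bid, together with $\ell_j\le L_j$ and $a^0_{ij}\le L_j$, gives
$$a_{ij}^s\le L_j+s\,q_{ij}\qquad(0\le s\le k_j).$$
Let $r$ be the least positive integer with $rq_{ij}\ge L_j$. It exists and is at most $k_j$, because $k_jq_{ij}\ge L_j$. Then $(r-1)q_{ij}\le L_j\le rq_{ij}$, so $a_{ij}^{r-1}\le2L_j$ and $a_{ij}^r\le2rq_{ij}$.

This proves (2). Now let $(O_1,\dots,O_m)$ be an optimal assignment. By (2) and Lemma 4(c),
$$u_j(O_j)\le2cL_j+2c\sum_{i\in O_j}q_{ij}=4cL_j+2c\sum_{i\in O_j}p_i .$$
The sets $O_j$ are disjoint, so summing over $j$ gives $\sum_ju_j(O_j)\le6cL$. Steps 1 and 2 together prove the theorem. ∎

**Remark.** The logarithm cannot be removed for Rule I. Let every $g_j$ be the maximum. Let group $1$ have size $k$, and let groups $2,\dots,k$ have size $1$. Take $2k-1$ deterministic items. Item $r\le k$ has performance $1+\varepsilon/r$ in group $1$ and, if $r\ge2$, performance $1/r$ in group $r$. All other performances are zero. Rule I gives items $1,\dots,k$ to group $1$, in that order, and obtains welfare $1+\varepsilon$. Giving item $r$ to group $r$ for each $r\le k$ obtains at least $H_k$.
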